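# Complete Synthesis of Memoryless Reach-and-Stay Controllers for Almost Every Disturbance Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu proved that reach-and-stay synthesis for Lipschitz systems is robustly complete: a controller is found whenever the specification survives an additional disturbance of size $\gamma$. This paper gives a subdivision algorithm that has this guarantee at every disturbance bound $\delta$ and is complete, with no robustness hypothesis, for all but countably many $\delta$. For almost every $\delta$, with $n\ge2$ states and $m$ inputs, it determines the winning set up to volume $O(\gamma)$ using $O(\gamma^{1-n-m})$ evaluations of the dynamics and $O(\gamma^{1-n-m}\log(1/\gamma)+\gamma^{2-2n})$ operations. The bound of Li and Liu is $O(\gamma^{-2n-m}\log(1/\gamma))$. Countably many exceptions are unavoidable, and the number of evaluations is optimal. The time exponent is optimal for $m\ge n-1$, and lowering it for $m<n-1$ would give a subquadratic algorithm for sparse Büchi games.

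## I. Introduction

A reach-and-stay controller has to bring the state of a system into a target set and keep it there from some time on, while respecting state and input constraints. Regulating a voltage or a temperature and parking a vehicle are tasks of this kind. The initial states from which the task can be carried out form the *winning set*.

Set iterations for invariance and reachability [2], [3] need exact predecessor sets and may not terminate. Finite abstractions [4] terminate but may miss controllers. Li and Liu [1, Theorems 2 and 3] bounded what is missed. For Lipschitz dynamics, their algorithm returns a memoryless controller on a set $Y$ with
$$\mathrm{Win}^{\gamma}\subseteq Y\subseteq \mathrm{Win}^0,$$
where $\mathrm{Win}^\delta$ is the winning set under disturbances of size $\delta$ and $\gamma$ is proportional to the grid width. They remark that this does not imply convergence of $Y$ to the winning set. Their time bound is $O(\gamma^{-2n-m}\log(1/\gamma))$.

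Liu [5] placed a uniform abstraction between any two disturbance levels, for general linear-time properties. The adaptive method was extended to deterministic Büchi specifications in [6], and completeness was obtained under controllability assumptions in [7]. Both [6] and [7] describe completeness in general as open. Tolerable disturbances are studied in [8] for finite horizons and in [9] for a given symbolic controller. Adaptive schemes [1], [6], [10] save work in experiments, but we know of no proof that they lower the exponent of the cost.

In this paper, we treat the whole family $\mathrm{Win}^\delta$ through one Lipschitz function, the largest disturbance that can be tolerated from a given state. We subdivide only the cells on which this function is close to $\delta$. The guarantee of [1] then holds at every $\delta$ (Theorem 1). For all but countably many $\delta$, realizability is decided exactly and the computed sets converge to the winning set (Theorem 2). For almost every $\delta$, the convergence is linear and one dimension drops out of the cost (Theorem 3). At every $\delta$, including $\delta=0$, the time bound of [1] is improved. Proposition 3 and Theorems 4 and 5 show that these results are sharp.

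Several ingredients are borrowed. Refining the region between an inner and an outer game is three-valued abstraction refinement [11]. A related two-sided scheme for reach-avoid problems, based on a discounted value function, appears in [12]. Discarding exceptional perturbation sizes by monotonicity is familiar from control sets and inflated attractors [13], [14], and convergence in volume alone could be obtained from [5] in that way. Finite games are solved with the algorithm of [15]. The main contributions here are the exact description of the limit, the reduced cost, and the matching lower bounds.

***Notation:*** $|\cdot|$ is the infinity norm, $\mathcal B_a$ is the closed ball of radius $a$ about the origin, $\mathbf 1$ is the all-ones vector, and $Q=[0,1]^n$. Lebesgue measure is denoted by $\mathrm{vol}$, and $\sup\emptyset=0$. Implied constants depend only on the dimensions, the Lipschitz constant and the input set.

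## II. Control Synthesis by Disturbance Margins

### A. The synthesis problem

Consider the system
$$x_{t+1}=f(x_t,u_t)+d_t,\qquad u_t\in\mathcal U,\quad |d_t|\le\delta, \tag{1}$$
with $f:Q\times\mathcal U\to\mathbb R^n$, a compact state space $\mathcal X\subseteq Q$, and a compact target $\Omega\subseteq\mathcal X$. Any other cube can be rescaled to $Q$.

**Assumption 1.** The map $f$ is $\rho$-Lipschitz in $x$, and one of the following holds.

1. $\mathcal U$ is finite. We then put $m=0$ and $\mathcal U_k=\mathcal U$.
2. $\mathcal U\subset\mathbb R^m$ is compact and $f$ is $\rho$-Lipschitz in $u$. We are then given $2^{-k}$-dense subsets $\mathcal U_k\subseteq\mathcal U$ with $O(2^{km})$ points.

This assumption is in force throughout. One operation is an arithmetic step on reals, an evaluation of $f$, or a test of whether a box meets $\mathcal X$, lies in $\mathcal X$, or lies in $\Omega$.

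**Definition 1.** Let $W^\delta$ be the set of $x_0\in Q$ from which some strategy, possibly with memory, ensures that every solution of (1) has $x_t\in\mathcal X$ for all $t\ge1$ and $x_t\in\Omega$ for all large $t$. The *winning set* is $\mathrm{Win}^\delta=W^\delta\cap\mathcal X$. The specification is *realizable* if $\mathrm{Win}^\delta\ne\emptyset$.

### B. Margin characterization of winning sets

**Definition 2.** The *margin* of a state $x\in Q$ and the *margin* of an undisturbed successor $z\in\mathbb R^n$ are
$$r(x)=\sup\{\delta\ge0: x\in W^\delta\},\qquad s(z)=\sup\{\delta\ge0: z+\mathcal B_\delta\subseteq \mathrm{Win}^\delta\}.$$

Both take values in $[0,1/2]$.

**Proposition 1.** The function $s$ is $1$-Lipschitz, $r$ is $\rho$-Lipschitz, and
$$\{r>\delta\}\subseteq W^\delta\subseteq\{r\ge\delta\}. \tag{2}$$

*Proof.* The sets $W^\delta$ decrease in $\delta$, which gives (2). If $z+\mathcal B_\delta\subseteq\mathrm{Win}^\delta$ and $a=|z-z'|\le\delta$, then $z'+\mathcal B_{\delta-a}\subseteq\mathrm{Win}^{\delta-a}$. Hence $s(z')\ge s(z)-|z-z'|$.

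Eventually staying in $\Omega$ does not depend on a finite prefix. So $x\in W^\delta$ if and only if $f(x,u)+\mathcal B_\delta\subseteq\mathrm{Win}^\delta$ for some $u$. Thus $r(x)=\sup_u s(f(x,u))$, a supremum of $\rho$-Lipschitz functions. ∎

### C. Complete control synthesis

One would like to compute $\mathrm{Win}^\delta$ exactly, at least for most $\delta$. The next example shows that its boundary has to be left undecided.

**Example 1.** Let $n=3$, $\mathcal X=[-16,16]^3$ and $\delta\in[1,2]$, with no input. Let $K$ be the middle-thirds Cantor set and $A\subset K$ an analytic set that is not Borel. Then $A$ is the projection of $\bigcap_iO_i$ for some decreasing open sets $O_i\subseteq K\times K$ with $O_0=K\times K$ [16].

For $(a,z)\in K\times K$, let $i_j$ be the largest $i\le j$ such that $O_i$ contains every pair sharing the first $j$ ternary digits of $(a,z)$. Let $\psi(a,z)\in K$ have $j$th digit $2$ if $i_j>i_{j-1}$, and $0$ otherwise. Then $\psi$ is $3$-Lipschitz, and it has infinitely many digits $2$ exactly on $\bigcap_iO_i$. By Lipschitz extension [17], there is a Lipschitz $g:\mathbb R^2\to[0,5]$ such that, for $a,z\in K$,
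$$g(a+4,z)=a+2,\qquad g(a+2,z)=\psi(a,z),\qquad g(a,z)=\text{the digit shift of }a.$$

In the coordinates $\ell=(x_1+x_2)/2$, $y=(x_1-x_2)/2$, $z=x_3$, consider
$$\ell^+=\max\{2\ell-\mathrm{dist}(z,K),-6\}+\tfrac{d_1+d_2}2,\qquad y^+=g(y,z)+\tfrac{d_1-d_2}2,\qquad z^+=d_3,$$
with $\Omega=\{x\in\mathcal X:\ell\le-4\text{ or }y\le1/3\}$. Start at $(\ell,y,z)=(-\delta,a+4,0)$ with $a\in K$. The solution stays in $\mathcal X$.

The coordinate $\ell$ remains $-\delta$ exactly as long as $d_1=d_2=\delta$ and $z\in K$. Otherwise it drops below $-\delta$, and the deficit doubles at each step until $\ell\le-4$, which then holds forever. If $\ell$ never drops, $y$ runs through the shifts of $\psi(a,z_1)$, where the disturbance has chosen $z_1\in K$. So the initial state wins if and only if $a\notin A$.

Hence $\mathrm{Win}^\delta$ is not Borel for any $\delta\in[1,2]$. In particular, the union of the compact iterates in [1, Proposition 3] need not be a fixed point.

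We therefore ask for the following.

**Problem 1.** Given $\delta\ge0$ and $\gamma>0$, find a set $Y$ with
$$\mathrm{Win}^{\delta+\gamma}\subseteq Y\subseteq\mathrm{Win}^\delta \tag{3}$$
and a memoryless controller that wins from $Y$ under the bound $\delta$.

The case $\delta=0$ is the problem solved in [1]. We call a method *complete at $\delta$* if it decides realizability and its sets $Y$ exhaust the interior of $\mathrm{Win}^\delta$ as $\gamma\to0$.

## III. Reach-and-Stay Synthesis Is Complete for Almost Every Disturbance Bound

### A. Finite games that approximate the margin

A *co-Büchi game* is played on a finite graph by a controller and an adversary. The controller wins a play if it visits the *bad* vertices only finitely often. Each vertex is won by one of the players, and each player has a memoryless strategy that wins from all of that player's winning vertices.

A game with $V$ vertices can be solved in $O(V^2)$ operations [15]. That algorithm repeatedly removes a set in which the controller can stay while avoiding bad vertices, together with its attractor. Recording these moves gives the controller's strategy.

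Partition $Q$ into half-open dyadic cubes of side $2^{-k}$, closed on the boundary of $Q$. Take two copies of the partition, called the *state cells* and the *successor cells* of level $k$. A cell $v$ has center $c_v$ and closure $\bar v$. Write $r_v=r$ for a state cell and $r_v=s$ for a successor cell. Put
$$e_k=2(\rho+1)2^{-k},\qquad \gamma_k=6e_k.$$

For $\beta\ge0$, the game $G_k(\beta)$ is played on these cells and a losing sink $\bot$.

- At a state cell $C$, the controller picks $u\in\mathcal U_k$. The play moves to the successor cell containing $f(c_C,u)$, or to $\bot$ if $f(c_C,u)\notin Q$.
- At a successor cell $D$, the play moves to $\bot$ if $c_D+\mathcal B_\beta\not\subseteq\mathcal X$. Otherwise the adversary picks any state cell that meets $c_D+\mathcal B_\beta$.
- The bad vertices are $\bot$ and the state cells $C$ with $\bar C\not\subseteq\Omega$.

**Lemma 1.** Let $v$ be a cell of level $k$ and let $y\in\bar v$.

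1. If $r_v(y)>\beta+e_k$, the controller wins $G_k(\beta)$ from $v$.
2. If the controller wins $G_k(\beta)$ from $v$, then $r_v(y)\ge\beta-e_k$.

*Proof.* Write $h=2^{-k}$.

(1) Let $\beta'=\beta+e_k$. In each state cell $C$ choose a point $p_C\in\bar C$, with $p_C\notin\Omega$ if $C$ is bad.

Suppose first that $v$ is a state cell, so that $y\in W^{\beta'}$. Alongside the play, the controller maintains a solution of (1) that starts at $y$ and follows a winning strategy for the bound $\beta'$.

Let the current state be $x\in\bar C$, let the strategy prescribe $u$, and put $z=f(x,u)$. Then $z+\mathcal B_{\beta'}\subseteq\mathcal X$. The controller picks $u'\in\mathcal U_k$ with $|f(c_C,u')-z|\le3\rho h/2$. The point $f(c_C,u')$ lies in $\mathcal X$, hence in a successor cell $D$, and $|c_D-z|\le(3\rho+1)h/2$. Therefore
$$c_D+\mathcal B_{\beta+h}\subseteq z+\mathcal B_{\beta'}\subseteq\mathcal X .$$
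So the play avoids $\bot$. For every cell $C'$ that the adversary can pick, $p_{C'}$ is a possible next state, and we continue the solution with it. The solution eventually stays in $\Omega$, so only finitely many bad cells are visited.

If $v$ is a successor cell, then $c_v+\mathcal B_{\beta+h}\subseteq y+\mathcal B_{\beta'}\subseteq\mathrm{Win}^{\beta'}$. The preceding argument applies to every cell the adversary can pick.

(2) We may assume $\beta\ge e_k$. Apply the controller's memoryless winning strategy to (1), with disturbance bound $\beta-e_k$.

Suppose $x\in\bar C$, where $C$ is winning, and the strategy moves to $D$ by the input $u$. Then $|f(x,u)-c_D|\le(\rho+1)h/2\le e_k$. The next state thus lies in $c_D+\mathcal B_\beta\subseteq\mathcal X$, and its cell is a legal move from $D$. The cells visited form a winning play, so the solution eventually stays in $\Omega$. This proves $\bar C\subseteq W^{\beta-e_k}$ for every winning state cell $C$.

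If $v$ is a winning successor cell, then $y+\mathcal B_{\beta-e_k}\subseteq c_v+\mathcal B_\beta\subseteq\mathcal X$. Every point of this box lies in a winning state cell, so $s(y)\ge\beta-e_k$. ∎

### B. Complete synthesis via adaptive subdivision

The algorithm keeps one subdivision tree for each kind of cell. Every leaf is *won*, *lost* or *active*. Initially the two cells of level $0$ are active.

**Algorithm 1.** At stage $k=0,1,2,\dots$, do the following.

1. If $k\ge1$, split each active cell into $2^n$ active cells.
2. Let $H_k(\beta)$ be the restriction of $G_k(\beta)$ to the active cells. A move into a cell contained in a won leaf is redirected to a winning sink. A move into a cell contained in a lost leaf is redirected to $\bot$.
3. Solve $H_k(\delta+4e_k)$ and, if $\delta\ge4e_k$, also $H_k(\delta-4e_k)$.
4. Mark as won the active cells that the controller wins in the first game. For each such state cell, store the input $\kappa$ chosen by a memoryless winning strategy. Mark as lost the active cells that the controller loses in the second game.

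After stage $k$, let $Y_k$ be the part of $\mathcal X$ covered by won state cells. Let $Z_k$ be the part of $\mathcal X$ not covered by lost state cells.

**Lemma 2.** After stage $k$, the following hold on the closure of each leaf $v$.

1. If $v$ was won at stage $j$, then $r_v\ge\delta+3e_j$.
2. If $v$ was lost at stage $j$, then $r_v\le\delta-3e_j$.
3. If $v$ is active, then $|r_v-\delta|\le5e_k$.

*Proof.* We use induction on $k$. For $j<k$ we have $3e_j\ge6e_k$. By Lemma 1, a cell of level $k$ inside an earlier won leaf is therefore winning in the games $G_k(\delta\pm4e_k)$ under consideration. Likewise, a cell inside an earlier lost leaf is losing in them.

The objective ignores finite prefixes, so replacing these cells by sinks changes no winner. Thus $H_k(\delta\pm4e_k)$ and $G_k(\delta\pm4e_k)$ have the same winner at every active cell.

All three claims now follow from Lemma 1. If $\delta<4e_k$, the lower bound in the third claim follows from $r_v\ge0$. The first two claims also show that no cell receives both marks. ∎

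**Theorem 1.** For every $\delta\ge0$ and every $k$,
$$\mathrm{Win}^{\delta+\gamma_k}\subseteq\mathcal X\cap\{r\ge\delta+\gamma_k\}\subseteq Y_k\subseteq\mathrm{Win}^\delta\subseteq Z_k\subseteq\{r>\delta-\gamma_k\}. \tag{4}$$
Under the bound $\delta$, the memoryless controller $\kappa$ keeps $Y_k$ invariant and wins from every point of it. Moreover,
$$\bigcup_kY_k=\mathcal X\cap\{r>\delta\},\qquad \bigcap_kZ_k=\mathcal X\cap\{r\ge\delta\}. \tag{5}$$

*Proof.* Relations (4) and (5) follow from (2) and Lemma 2.

Let $x$ lie in a state cell $C$ won at stage $i$, and let $u=\kappa(x)$. By construction, $f(c_C,u)$ lies in a successor cell $D$ won at some stage $j\le i$. Hence
$$|f(x,u)-c_D|\le\rho2^{-i-1}+2^{-j-1}\le e_j,$$
and the next state lies in $c_D+\mathcal B_{\delta+4e_j}$. Since $D$ is winning in $H_j(\delta+4e_j)$, this box lies in $\mathcal X$ and is covered by state cells won at stages at most $j$. So $Y_k$ is invariant.

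Along a solution these stage numbers never increase, so they are eventually equal to some $j$. From then on, the cells form a play of $H_j(\delta+4e_j)$ that avoids the sinks and follows the stored winning strategy. The solution therefore eventually stays in $\Omega$. ∎

Theorem 1 solves Problem 1, since $\gamma_k$ can be made smaller than any given $\gamma$. The robustness hypothesis can now be removed. Interiors and closures in the next theorem are relative to $\mathcal X$.

**Theorem 2.** For all but countably many $\delta$, the following hold.

1. $\bigcup_kY_k$ is the interior of $\mathrm{Win}^\delta$, and $\bigcap_kZ_k$ is its closure.
2. $\mathrm{vol}(Z_k\setminus Y_k)\to0$.
3. If the specification is realizable, then $Y_k\neq\emptyset$ for some $k$, and $Y_k\to\mathrm{Win}^\delta$ in Hausdorff distance. If it is not realizable, then $Z_k=\emptyset$ for some $k$.

*Proof.* Exclude the local maximum and minimum values of $r|_{\mathcal X}$, and the values $\delta$ with $\mathrm{vol}\{r=\delta\}>0$. Each local extreme value is the maximum or minimum of $r$ on a member of a fixed countable base of $\mathcal X$. So only countably many values are excluded.

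For any other $\delta$, every point of $\mathcal X\cap\{r=\delta\}$ is a limit of points of $\mathcal X$ with $r>\delta$, and also of points of $\mathcal X$ with $r<\delta$. Together with (2), (5) and the continuity of $r$, this gives the first claim. The sets $Z_k\setminus Y_k$ decrease to $\mathcal X\cap\{r=\delta\}$, which gives the second.

The increasing union of the $Y_k$ is dense in the compact set $\mathcal X\cap\{r\ge\delta\}$. If that set is nonempty, Hausdorff convergence follows. If it is empty, then $\max_{\mathcal X}r<\delta$, and (4) gives $Z_k=\emptyset$ for large $k$. ∎

For finitely many inputs, the limit in (5) is the best possible at *every* $\delta$, exceptional or not. Write $\mathrm{Win}^\delta(g)$ for the winning set with $g$ in place of $f$.

**Proposition 2.** Let $\mathcal U$ be finite, $\delta\ge0$ and $\theta>0$. Let $O\subseteq\mathcal X$ be open in $Q$. Suppose $O\subseteq\mathrm{Win}^\delta(g)$ for every $g$ that is $(3\rho+4)$-Lipschitz in $x$ and satisfies $|g-f|\le\theta$. Then $O\subseteq\bigcup_kY_k$.

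*Proof.* Fix $x\in O$. Choose $h>0$ such that $a=(\rho+2)h\le\theta$ and $Q\cap(x+\mathcal B_h)\subseteq O$. Take a maximal $h$-separated subset of $Q\setminus\Omega$ and enlarge it to a maximal $h$-separated subset $\mathcal N$ of $Q$. Each $y\in Q$ then has a point $\pi(y)\in\mathcal N$ within distance $h$, and we can choose $\pi(y)\notin\Omega$ when $y\notin\Omega$.

Consider the following co-Büchi game on $\mathcal N$. At $p$, the controller picks $u$ and loses at once if $f(p,u)+\mathcal B_{\delta+a}\not\subseteq\mathcal X$. Otherwise the adversary picks a point of $\mathcal N$ in this box. The points outside $\Omega$ are bad.

Suppose the adversary wins from $\pi(x)$. A memoryless winning strategy assigns to each $(p,u)$ a point
$$f(p,u)+b(p,u)+d(p,u),\qquad |b|\le a,\quad |d|\le\delta,$$
which lies in $\mathcal N$ or outside $\mathcal X$. The map $b(\cdot,u)$ is $2(\rho+2)$-Lipschitz on $\mathcal N$. Extend it coordinatewise to $Q$ with the same Lipschitz constant and the same bound [17]. Then $\pi(x)\in O$ is losing for $g=f+b$, a contradiction.

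So the controller wins from $\pi(x)$. At a state $y$, apply the input that a memoryless winning strategy chooses at $\pi(y)$. Under the bound $\delta+h$, the next state $y^+$ lies in $\mathcal X$, and $\pi(y^+)$ is a legal move of the adversary. Hence $\pi(y_t)$, and therefore $y_t$, eventually stays in $\Omega$. Thus $r(x)\ge\delta+h$, and (5) applies. ∎

**Remark 1.** For $\delta=0$, the hypothesis in [1] asks for one feedback that withstands all disturbance sequences. Proposition 2 asks only that each nearby time-invariant plant have an open-loop solution from each point of $O$. Any method that reads $f$ to finite precision, and is sound for such plants, can certify an open set only if this weaker condition holds.

### C. Example: exceptional disturbance bounds

Let $\mathcal X=\Omega=Q$. Let $\mathcal U=[0,1]^m$, which is a single point if $m=0$. For a function $R:Q\times\mathcal U\to[-1/4,1/4]$ that equals $1/4$ on $\{x_1\le1/2\}$, put
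$$f_R(x,u)=(R(x,u),\tfrac12,\dots,\tfrac12).$$
Let $\delta\le1/4$. If $R(x,u)<\delta$, the disturbance can push the state out of $Q$. If $R(x,u)\ge\delta$, the state enters $\{x_1\le1/2\}$ and remains there. Hence
$$\mathrm{Win}^\delta(f_R)=\{x:\max_uR(x,u)\ge\delta\}. \tag{6}$$

Call an algorithm *evaluation-based* if it is deterministic, accesses $f$ only through finitely many evaluations, and is correct for every $f$ satisfying Assumption 1 with $\rho=2$.

**Proposition 3.** For every nonempty countable set $E\subset[0,1/4)$, there is a system with the following property. For each $\delta\in E$, every evaluation-based algorithm that returns a subset of $\mathrm{Win}^\delta$ misses all but finitely many points of a fixed box of positive volume in $\mathrm{Win}^\delta$.

*Proof.* Let $\nu$ be Lebesgue measure on $[0,1/4]$ plus atoms of total mass $1/4$, one at each point of $E$. On $x_1\in[1/2,1]$, let $R$ be the nonincreasing function of $x_1$ that carries Lebesgue measure to $\nu$. It is $1$-Lipschitz.

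For $\delta\in E$, the set $\{R=\delta\}$ is a box of positive volume, and it lies in $\mathrm{Win}^\delta$ by (6). Let $x^*$ be a point of this box at which $f$ was not evaluated. Subtracting $\max\{0,\eta-|x-x^*|\}$ from $R$, for small $\eta>0$, changes no evaluation and makes $x^*$ losing. So the algorithm cannot return $x^*$. ∎

Thus completeness at every $\delta$ is impossible in this model, and "countably many" in Theorem 2 cannot be improved.

## IV. Evaluation of Complexity

In this section $n\ge2$ and $\delta\in[0,1/2]$.

### A. Complexity analysis

Define a measure $\mu$ on $[0,1/2]$, of total mass $2$, and its maximal function by
$$\mu(I)=\mathrm{vol}\{x\in Q:r(x)\in I\}+\mathrm{vol}\{z\in Q:s(z)\in I\},\qquad M(\delta)=\sup_{\gamma>0}\frac{\mu([\delta-\gamma,\delta+\gamma])}{\gamma}.$$
Note that $M(\delta)\ge4$.

**Theorem 3.** For every $L>0$, the set $\{\delta:M(\delta)>L\}$ has measure at most $12/L$. In particular, $M(\delta)<\infty$ for almost every $\delta$.

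Let $M=M(\delta)$ and $\gamma=\gamma_k\le1/2$. Then $\mathrm{vol}(Z_k\setminus Y_k)\le M\gamma$. Stages $0,\dots,k$ of Algorithm 1 use

- $O(M\gamma^{1-n})$ cells,
- $O(M\gamma^{1-n-m})$ evaluations of $f$, and
- $O\big(M\gamma^{1-n-m}\log(1/\gamma)+M^2\gamma^{2-2n}\big)$ operations.

For every $\delta$, the same bounds on cells, evaluations and operations hold with $M$ replaced by $1/\gamma$.

*Proof.* The first claim is the Hardy–Littlewood maximal inequality. Each $\delta$ with $M(\delta)>L$ is the center of an interval $I$ of length less than $2\mu(I)/L$, and the Vitali covering lemma gives the bound $3\cdot2\cdot2/L$.

The volume bound follows from (4).

Let $a_j$ be the number of active cells in the games of stage $j$. Then $a_0=2$. For $j\ge1$, Lemma 2 gives
$$a_j\le2^{jn}\mu([\delta-\gamma_{j-1},\delta+\gamma_{j-1}])=O(M2^{j(n-1)}). \tag{7}$$
Since $n\ge2$, the trees at stage $j$ have $b_j=\sum_{i\le j}a_i=O(M2^{j(n-1)})$ nodes.

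The moves from state cells require $O(a_j2^{jm})$ evaluations. Each value is located in the successor tree in $O(j+1)$ steps. The moves from one successor cell are found by a box test and a scan of the $O(b_j)$ state leaves. The games have $O(a_j)$ vertices and are solved in $O(a_j^2)$ operations. Stage $j$ therefore costs
$$O\big((j+1)a_j2^{jm}+a_jb_j\big). \tag{8}$$
Summing over $j\le k$ gives the stated bounds. For the last claim, use $a_j\le2\cdot2^{jn}$ instead of (7). ∎

**Remark 2.** Take $n=3$ and $m=2$, the dimensions of the parking example in [1]. The time exponent is $8$ in [1]. It is $6$ if the algorithm of [15] is applied to the uniform game $G_k$. Theorem 3 gives $4$ for almost every $\delta$.

The cost of one worst-case run also pays for a controller that is nearly as robust as possible from every initial state.

**Corollary 1.** Let $\gamma=\gamma_k\le1/2$. With $O(\gamma^{-n-m}\log(1/\gamma)+\gamma^{-2n})$ operations, one can compute a set $Y$ with $\mathrm{Win}^\gamma\subseteq Y\subseteq\mathrm{Win}^0$, a function $\hat r\geq 0$ with $r-2\gamma<\hat r\le r$ on $Y$, and a single memoryless controller that wins from each $x\in Y$ under the bound $\hat r(x)$.

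*Proof.* Run Algorithm 1 to stage $k$ for every $\delta_j=j\gamma\le1/2$, $j\geq 0$. Let $Y$ be the union of the outputs. Let $\hat r(x)$ be the largest $\delta_j$ whose output contains $x$, and at $x$ use the input from that run. This gluing follows the construction of optimally resilient strategies in finite games [18].

The bounds on $Y$ and $\hat r$ follow from (4). Under disturbances bounded by $\hat r(x_0)$, the invariance in Theorem 1 makes $\hat r(x_t)$ nondecreasing. It is eventually constant, and from then on a single winning controller is in use.

At stage $i$, each margin value lies in $O(2^{k-i})$ of the intervals in (7). The numbers $a_i$ of all runs therefore add up to $O(2^{in+k-i})$, while $b_i=O(2^{in})$ in each run. Summing (8) completes the proof. ∎

### B. Lower bounds on the number of evaluations

**Theorem 4.** Let $\delta\in[0,1/8]$ and $0<\gamma\le1/48$.

1. On one fixed system, independent of $\delta$ and $\gamma$, every evaluation-based algorithm achieving (3) makes at least $\gamma(6\gamma)^{-n-m}$ evaluations. So does every such algorithm that returns sets $Y\subseteq\mathrm{Win}^\delta\subseteq Z$ with $\mathrm{vol}(Z\setminus Y)\le\gamma$.
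2. On a system depending on $\delta$ and $\gamma$, achieving (3) takes at least $\frac14(6\gamma)^{-n-m}$ evaluations.

*Proof.* We use the systems $f_R$ with $R$ a $1$-Lipschitz function of $x$ alone. Put $F=\{x:\delta-2\gamma\le R(x)<\delta\}$. For $(x^*,u^*)\in F\times\mathcal U$, let
$$R'(x,u)=R(x)+\max\{0,\,3\gamma-|(x,u)-(x^*,u^*)|\}.$$
Where $R'\ne R$, we have $R'<\delta+6\gamma\le1/4$. So $R'$ is again of the allowed form, and it is $2$-Lipschitz. By (6),
$$x^*\in\mathrm{Win}^{\delta+\gamma}(f_{R'})\setminus\mathrm{Win}^\delta(f_R).$$

An algorithm achieving (3) must distinguish $f_R$ from $f_{R'}$. On $f_R$, it must therefore evaluate within $3\gamma$ of every point of $F\times\mathcal U$. This takes at least $\mathrm{vol}(F)(6\gamma)^{-n-m}$ evaluations.

For the first claim, take $R=\min\{1/4,\,3/4-x_1\}$, so that $\mathrm{vol}(F)=2\gamma$. In the volume version, any $x^*\in F$ for which some $(x^*,u^*)$ has no evaluation within $3\gamma$ must lie in $Z\setminus Y$. The evaluations must therefore cover a part of $F\times\mathcal U$ of volume at least $\gamma$.

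For the second claim, replace this $R$ by $\max\{R,\delta-\gamma\}$. Then $\mathrm{vol}(F)\ge1/4$. ∎

Both evaluation counts in Theorem 3 are thus optimal. For $m\ge n-1$, the running time is optimal up to the logarithm.

### C. A conditional lower bound on time

For $m<n-1$, the term $\gamma^{2-2n}$ dominates. Büchi games, or equivalently co-Büchi games, with $N$ edges can be solved in time $O(N^2)$, and logarithmic savings are known (see [15]). We know of no algorithm that lowers the exponent on general sparse graphs.

**Theorem 5.** Let $m\ge0$ and $0<\alpha\le n-1$. Take $\mathcal U=\{0,1\}$ if $m=0$, and $\mathcal U=[0,1]^m$ otherwise. There is a constant $\rho_n$ for which the following holds.

Suppose an algorithm returns a list of boxes achieving (3) for all systems with Lipschitz constant $\rho_n$. Suppose also that, for every such system and every $\gamma$, it takes $O(\gamma^{2-2n+\alpha})$ operations for at least half of the $\delta\in[1/32,1/16]$, in measure. Then the winner from a given vertex of a co-Büchi game with $N$ edges can be found by a zero-error randomized algorithm in an expected $N^{2-\alpha/(n-1)}(\log N)^{O(1)}$ operations.

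*Proof.* We encode the game in $n-1$ coordinates, using the familiar representation of shifts by piecewise affine maps [19]. The remaining direction makes the encoding work for every $\delta$. After rescaling, we may take $\mathcal X=[-16,16]^n$ and $\delta\in[1,2]$.

*Step 1: moves become shifts.* Insert binary trees of vertices that are not bad. We may then assume that there are $O(N)$ vertices, each with out-degree $1$ or $2$ and in-degree at most $2$, and that the initial vertex belongs to the controller.

Let $\Sigma=\{0,1\}^{n-1}$. Give the vertices distinct addresses in $\Sigma^{T-1}$, where $|\Sigma|^T=O(N)$. Choose them so that the first bit of an address is $0$ exactly when the vertex is bad.

Name two letters $0$ and $1$, and use them to number the outgoing edges and the incoming edges of each vertex. If outgoing edge $i$ of $w$ is incoming edge $j$ of $w'$, map $wi$ to $w'j$. This partial injection extends to a permutation $\Pi$ of $\Sigma^T$.

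Batcher's bitonic sorting network [20] has $O(T^2)$ rounds, each of which compares positions differing in one fixed bit. Sorting the values of $\Pi$ with it writes $\Pi$ as a composition of $O(T^2)$ maps, each altering only one fixed letter position. Each such map is a composition of $T$ *shifts*
$$a_1\cdots a_T\mapsto a_2\cdots a_T\,\psi(a),$$
obtained by rotating the word once around and rewriting the relevant letter as it passes. Thus $\Pi=\Pi_{S-1}\circ\cdots\circ\Pi_1$, with shifts $\Pi_i$ and $S=O(T^3)$. All of these can be tabulated in $N(\log N)^{O(1)}$ operations.

Form an equivalent game on *nodes* $(i,a)\in\mathbb Z_S\times\Sigma^T$. For $i\ne0$, the only successor of $(i,a)$ is $(i+1,\Pi_ia)$. If $w$ is an address and $b\in\Sigma$, the node $(0,wb)$ has the owner of $w$, and it has one successor $(1,wi)$ for each outgoing edge $i$ of $w$. Any other node $(0,a)$ leads to $(1,a)$. The bad nodes are the nodes $(0,a)$ whose first bit is $0$.

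*Step 2: a Lipschitz map on $\mathbb R^{n-1}$.* Let $\tau$ apply the tent map $y\mapsto1-|2y-1|$ to each coordinate of $[0,1]^{n-1}$. To $a\in\Sigma^T$ associate the dyadic cube of side $2^{-T}$ with itinerary $a$. This means that, for interior points $y$, the letter $a_j$ records which coordinates of $\tau^{j-1}(y)$ exceed $1/2$. Let $c(a)$ be the center of this cube.

The map $\tau$ sends the cube of $a$ onto the union of the cubes of the words $a_2\cdots a_Tb$. Hence
$$|c(a_2\cdots a_Tb)-\tau(c(a))|\le2^{-T}. \tag{9}$$
Words differing only in the last letter have centers within $2^{-T}$ of each other.

Choose a bijection $\pi:\mathbb Z_S\to\{0,\dots,S-1\}$ with $\pi(0)=0$ and $|\pi(i+1)-\pi(i)|\le2$, by listing the even values upward and then the odd values downward. Set
$$\lambda=\frac1{3nS},\qquad \Lambda=\lambda2^{-T},\qquad \sigma=\frac{\Lambda}{120n},\qquad \omega=\frac\sigma n.$$
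Let $\mathbf e$ be the first unit vector. Place the node $v=(i,a)$ at $q_v=\lambda(3\pi(i)\mathbf e+c(a))$, and put $P_v=q_v+\mathcal B_{\Lambda/4}$. Then $|q_v|\le1/n$, and the cubes $P_v$ are at least $\Lambda/2$ apart. The cube $P_v$ lies in $\{y_1<\lambda/2\}$ if $v$ is bad, and in $\{y_1>\lambda/2\}$ otherwise.

Let $q^0,q^1$ be the positions of the successors of $v$, equal if there is only one. Then $|q^0-q^1|\le\Lambda$. For $y\in P_v$ and $u\in\{0,1\}$, put $g(y,u)=q^u$ if $v$ belongs to the controller. If $v$ belongs to the adversary, put
$$g(y,u)=q^0+\min\{1,\max\{0,\,u+(y-q_v)_1/\omega\}\}\,(q^1-q^0).$$
In the second case, for every $y\in P_v$ some input gives exactly $q^0$ or $q^1$. At $y=q_v-\omega\mathbf e$ both inputs give $q^0$, and at $y=q_v+\omega\mathbf e$ both give $q^1$.

To extend $g$, we use the following rule. Suppose a function is $O(1)$-Lipschitz and of size $O(\Delta)$ on each of a family of cubes that are at least $\Delta$ apart. At a point $y$, take its value at the coordinatewise projection of $y$ onto the nearest cube, and multiply by $\max\{0,1-2\,\mathrm{dist}/\Delta\}$, where $\mathrm{dist}$ is the distance to that cube. This gives an $O(1)$-Lipschitz extension.

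Define $g_0$ on the blocks $\lambda(3\pi(i)\mathbf e+[0,1]^{n-1})$ by
$$g_0\big(\lambda(3\pi(i)\mathbf e+y)\big)=\lambda\big(3\pi(i+1)\mathbf e+\tau(y)\big),$$
with $y$ in place of $\tau(y)$ when $i=0$. The rule with $\Delta=\lambda$ extends $g_0-\mathrm{id}$. By (9), the function $g(\cdot,u)-g_0$ has size $O(\Lambda)$ on each $P_v$, and it is $O(1)$-Lipschitz there. The rule with $\Delta=\Lambda/2$ extends it.

Finally, truncate each coordinate to $[-1/n,1/n]$. The resulting $g$ is $O(1)$-Lipschitz, and it can be evaluated from the tables in $(\log N)^{O(1)}$ operations.

*Step 3: the system.* Write $x=\ell(x)\mathbf 1+Jy(x)$, where $\ell(x)$ is the mean of the coordinates and $Jy=(y,-\sum_iy_i)$. Let $\chi$ be the continuous function that equals $10j\sigma$ on $[8j\sigma,(8j+6)\sigma]$ for every $j\in\mathbb Z$ and is affine in between. It is nondecreasing and $5$-Lipschitz, and $\chi(\ell)\le5\ell/4$. For $u\in\{0,1\}$, define
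$$f(x,u)=\max\{\chi(\ell(x)),-12\}\,\mathbf 1+Jg(y(x),u),\qquad \Omega=\{x\in\mathcal X:\ell(x)\le-9\text{ or }y_1(x)\ge\lambda/2\}.$$
If $m\ge1$, extend $f$ to $\mathcal U$ by
$$f(x,u)=(1-u_1)f(x,0)+u_1f(x,1)+n\Lambda\min\{u_1,1-u_1\}\mathbf 1.$$
The Lipschitz constant depends only on $n$. Box tests for $\Omega$ are linear programs of constant size.

Given $\delta\in[1,2]$, choose $j$ with $\theta=\delta+2j\sigma\in[2\sigma,4\sigma)$. Put $\ell_0=8j\sigma=4(\theta-\delta)$, which lies in $[-8,-3]$. On $[\ell_0,\ell_0+6\sigma]$, the function $\chi$ equals $\ell_0+\theta-\delta$. Let $x_0=\ell_0\mathbf 1+Jq_v$, where $v$ is a node representing the initial vertex.

*Step 4: if the adversary wins the game, then $x_0\notin\mathrm{Win}^\delta$.* First let the inputs lie in $\{0,1\}$. Use disturbances
$$d=(\delta-\theta)\mathbf 1+Jw,\qquad w\in\{0,\pm\omega\mathbf e\}.$$
Their entries lie in $[\delta-5\sigma,\delta]$, and they keep $\ell=\ell_0>-9$. On entering one of the adversary's nodes, choose the sign of $w$ to enforce the adversary's winning move. Otherwise choose $w=0$. Bad nodes are then visited infinitely often, and each such visit is outside $\Omega$.

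For a general input $u$, let $\bar u\in\{0,1\}$ be nearest to $u_1$. When $y(x)\in P_v$, we have $|f(x,0)-f(x,1)|\le n\Lambda$, so the entries of $f(x,u)-f(x,\bar u)$ lie in $[0,n\Lambda]$. Subtracting this vector from $d$ keeps $|d|\le\delta$ and reproduces the effect of $\bar u$.

*Step 5: if the controller wins the game, then $x_0\in\mathrm{Win}^{\delta+\sigma}$.* Use only inputs in $\{0,1\}$. When $y\in P_v$, follow the winning strategy at the controller's nodes. At the adversary's nodes, pick an input that gives exactly $q^0$ or $q^1$. Elsewhere use any input.

Write $\ell_t=\ell(x_t)$. If $\ell_t\le\ell_0+6\sigma$, then $\ell_{t+1}\le\ell_0+\theta+\sigma\le\ell_0+6\sigma$. So this bound holds for all $t$. Since $|Jg|\le1$ and $|d_t|\le3$, the solution stays in $\mathcal X$.

If $\ell_t\le\ell_0-24\sigma$ at some time, then
$$\ell_{t+1}\le\max\{\tfrac54\ell_t,-12\}+\delta+\sigma\le\max\{\ell_t-\sigma,-9\}.$$
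As $-9\le\ell_0-24\sigma$, this repeats. Eventually $\ell_t\le-9$ forever, and the solution stays in $\Omega$.

Otherwise $\ell_{t+1}>\ell_0-24\sigma$ for every $t$, which forces $\ell(d_t)>\delta-28\sigma$. The vector $(\delta+\sigma)\mathbf 1-d_t$ is then nonnegative with mean less than $29\sigma$. Hence
$$|y(d_t)|\le29n\sigma<\Lambda/4.$$
So $y(x_t)$ passes through the cubes $P_v$ along a play that follows the winning strategy. Again the solution eventually stays in $\Omega$.

*Step 6: the reduction.* Take $\gamma=\sigma$, so that $1/\gamma=O(N^{1/(n-1)}\log^3N)$. By Steps 4 and 5, for every $\delta\in[1,2]$, a set $Y$ satisfying (3) contains $x_0$ exactly when the controller wins the game.

Draw $\delta$ uniformly, run the assumed algorithm up to its time bound, and repeat if it has not stopped. The expected number of trials is at most two. Each trial costs $N^{2-\alpha/(n-1)}(\log N)^{O(1)}$ operations. ∎

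## V. Conclusions

For Lipschitz systems, reach-and-stay synthesis with memoryless controllers is complete for all but countably many disturbance bounds. For almost every bound, adaptive subdivision converges linearly in volume and uses the optimal number of evaluations, one power of $1/\gamma$ fewer than a uniform grid.

The nominal bound $\delta=0$ may be exceptional. There we retain robust completeness at a lower cost, with a controller whose robustness is nearly optimal from every state. For finite input sets, the limit also contains every open set that can be certified from finite-precision data.

Optimality of the running time is unconditional, up to a logarithm, only for $m\ge n-1$. For smaller $m$ it rests on the absence of a subquadratic algorithm for sparse Büchi games, and the reduction given here covers positive disturbance bounds only.
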